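# Incremental Medians Beyond Online Bidding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The incremental median problem asks for nested facility sets $F_1\subseteq F_2\subseteq\cdots$ such that each $F_k$ is a good $k$-median. We give a randomized algorithm that samples each new facility from the Perron eigenvector of a matrix of marginal gains. It runs in polynomial time and has competitive ratio $1+2\sqrt2+\varepsilon\approx3.83$. The best previous ratio was $2e\approx5.44$, even with unlimited computation. With unlimited computation we obtain $3.064$. We also give a deterministic polynomial-time algorithm with ratio $8$, and we lower the best unrestricted deterministic ratio from $7.657$ to $7.576$.

## 1. Introduction

Let $V$ be a set of $n$ clients, $\mathcal F$ a set of $N$ facilities, and $d$ a metric on $V\cup\mathcal F$. Distinct points may be at distance zero. For $F\subseteq\mathcal F$ put
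$$\operatorname{cost}(F)=\sum_{v\in V}d(v,F),\qquad \mathrm{opt}_k=\min_{|F|\le k}\operatorname{cost}(F).$$
An *incremental solution* is a chain $F_1\subseteq\dots\subseteq F_N\subseteq\mathcal F$ with $|F_k|\le k$. It is *$\alpha$-competitive* if $\operatorname{cost}(F_k)\le\alpha\,\mathrm{opt}_k$ for every $k$. For a random chain the cost is taken in expectation, while the size bounds must always hold.

### Previous results

Mettu and Plaxton [6] introduced the problem and gave the first constant ratio. Chrobak, Kenyon, Noga and Young [3], and independently Lin, Nagarajan, Rajaraman and Williamson [5], obtained the ratios $8$ (deterministic) and $2e$ (randomized) with unlimited computation. Chrobak and Hurand [2] improved $8$ to $2+4\sqrt2$ and proved a deterministic lower bound of $2.01$.

In polynomial time, [3] obtained $24+\varepsilon$ and $6e+\varepsilon$, and [5] obtained $16$ and $4e$. More generally, an offline $c$-approximation gives the ratios $8c$ and $2ec$ [3]. A recent preprint [7] achieves $c=1+2/e+\varepsilon$, which is optimal unless P = NP. This gives about $13.89$ and $9.44$. The table below also credits the construction of [2] with such a reduction, which gives $(2+4\sqrt2)(1+2/e)\approx13.29$.

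### New results

| Setting | Best previous ratio | This paper |
|---|---|---|
| Randomized, polynomial time | $2e+4+\varepsilon\approx9.44$ | $1+2\sqrt2+\varepsilon\approx\mathbf{3.83}$ |
| Randomized, unrestricted | $2e\approx5.437$ | $625/204\approx\mathbf{3.064}$ |
| Deterministic, polynomial time | $\approx13.29$ | $\mathbf 8$ |
| Deterministic, unrestricted | $2+4\sqrt2\approx7.657$ | $250/33\approx\mathbf{7.576}$ |

**Theorem 1.** For every $\varepsilon>0$ there is a randomized polynomial-time $(1+2\sqrt2+\varepsilon)$-competitive algorithm. If every client is also a facility, its ratio is at most $8/3+\varepsilon$.

**Theorem 2.** Every instance has a $625/204$-competitive random incremental solution.

**Theorem 3.** There is a deterministic polynomial-time $8$-competitive algorithm.

**Theorem 4.** Every instance has a $250/33$-competitive deterministic incremental solution.

Theorems 1 and 3 use neither doubling nor an offline $k$-median algorithm. Theorem 4 is a smaller gain, obtained by refining an exchange idea from [2, 3]. The proofs are self-contained apart from standard facts about nonnegative matrices.

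## 2. Stars

Write $a_+=\max\{a,0\}$. Let $\mathrm{lp}_k\le\mathrm{opt}_k$ be the value of the standard relaxation
$$\min\Big\{\sum_{v,g}d(v,g)x_{vg}\ :\ \sum_g x_{vg}=1,\quad 0\le x_{vg}\le y_g,\quad \sum_g y_g\le k\Big\}.$$

A *star* is a pair $\sigma=(C,g)$ with $\emptyset\ne C\subseteq V$ and $g\in\mathcal F$. Its cost is $c_\sigma=\sum_{v\in C}d(v,g)$.

Take an optimal solution of the relaxation. Give the star $(C,g)$ the weight $\omega_\sigma$ equal to the measure of the set of $a>0$ for which $\{v:x_{vg}\ge a\}=C$. Then
$$\sum_{\sigma\ni v}\omega_\sigma=1\quad(v\in V),\qquad \sum_\sigma\omega_\sigma\le k,\qquad \sum_\sigma\omega_\sigma c_\sigma=\mathrm{lp}_k. \tag{1}$$
These weights are used only in the analysis.

## 3. Eigenvector sampling

### 3.1 The algorithm

Fix a nonempty set $B\subseteq\mathcal F$ of permitted facilities. For Theorem 1 we take $B=\mathcal F$. Let $\varphi(w)$ be a facility of $B$ nearest to client $w$, and let $L=1+\max d$.

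Start with $F_0=\emptyset$. For $j=0,1,2,\dots$ do the following.

1. Put $D^j_v=\min\{L,d(v,F_j)\}$, and form the $V\times V$ matrix
$$M_j(v,w)=\big(D^j_v-d(v,\varphi(w))\big)_+ .$$
2. Let $\lambda_j$ be the spectral radius $\rho(M_j)$. Let $x^j$ be a probability vector with $M_jx^j=\lambda_jx^j$, which exists by the Perron–Frobenius theorem.
3. Sample a client $w$ from $x^j$ and set $F_{j+1}=F_j\cup\{\varphi(w)\}$.

Sampling $w$ decreases $D_v$ by exactly $M_j(v,w)$. The matrices are entrywise nonincreasing in $j$, so $\lambda_0\ge\lambda_1\ge\cdots$.

To allow rational arithmetic, we analyze a more general version of step 2. For a fixed $\eta\ge0$, it may choose any number $\lambda_j$ and probability vector $x^j$ such that
$$\lambda_j\ge\rho(M_j),\qquad \lambda_j\le\lambda_{j-1}\ \ (j\geq1),\qquad \lambda_jx^j_v-\eta\le(M_jx^j)_v\le\lambda_jx^j_v\ \ (v\in V). \tag{2}$$
The exact algorithm satisfies (2) with $\eta=0$.

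**Proposition 5.** Under (2), for every $k\ge1$,
$$\mathbb E\operatorname{cost}(F_k)\le\tfrac83\,\mathrm{lp}_k+\tfrac53\operatorname{cost}(B)+kn\eta. \tag{3}$$
If $B=\mathcal F$, then also
$$\mathbb E\operatorname{cost}(F_k)\le(1+2\sqrt2)\,\mathrm{lp}_k+kn\eta. \tag{4}$$
In both bounds, $\mathrm{lp}_k$ refers to the full facility set $\mathcal F$.

The idea is as follows. As in the analysis of $k$-means++ [1], call a sample *wasted* if it falls in an optimal cluster that has already been hit. By the eigenvector equation, the expected gain of any cluster is $\lambda_j$ times the probability of hitting it. So the gains of clusters already hit pay $\lambda_j$ for each wasted sample. After $k$ steps there are as many wasted samples as clusters never hit. Each such cluster costs at most $\lambda_k$ plus a constant times its optimal cost. The remaining task is to control the first hit of each cluster, which we do with a potential function.

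### 3.2 A threshold lemma

**Lemma 6.** Let $(t_v)_{v\in C}$ be $m$ nonnegative numbers with mean $\bar t$, and let $h(\theta)$ be the fraction of them that exceed $\theta$. Let $\kappa\in\{1,2\}$ and $b=2/(\kappa+2\sqrt\kappa)$. There are a number $\theta$ and a probability vector $\nu$ supported on $\{v:t_v\le\theta\}$ such that
$$\nu_v\sum_{w\in C}(t_w-\theta)_+\le\theta-t_v\quad\text{whenever }t_v\le\theta, \tag{5}$$
$$\theta+\frac2\kappa\,(\nu\cdot t)\,h(\theta)\le(1+b)\,\bar t. \tag{6}$$

*Proof.* If all $t_v$ are equal, take $\theta=\bar t$ and $\nu$ uniform. Otherwise scale so that $\bar t=1$, and put
$$\gamma=\frac1m\sum_v(1-t_v)_+=\frac1m\sum_v(t_v-1)_+=\int_1^\infty h(\theta)\,d\theta,\qquad \nu_v=\frac{(1-t_v)_+}{m\gamma}.$$
The support condition and (5) hold for every $\theta\ge1$.

Let $a=\nu\cdot t$, and let $\pi$ be the fraction of the $t_v$ below $1$. By Cauchy–Schwarz,
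$$1-a=\frac1{m\gamma}\sum_v(1-t_v)_+^2\ge\frac\gamma\pi .$$

Suppose that (6) fails for every $\theta\ge1$, that is, $a\,h(\theta)>\frac\kappa2(1+b-\theta)$. Taking $\theta=1$ and using $h(1)\le1-\pi$ gives $a\pi<a-\kappa b/2$. Integrating over $[1,1+b]$ gives $a\gamma>\kappa b^2/4$. Therefore
$$\frac{\kappa b^2}4<a\gamma\le a\pi(1-a)\le\Big(a-\frac{\kappa b}2\Big)(1-a)\le\frac14\Big(1-\frac{\kappa b}2\Big)^2 .$$
This is a contradiction, because $1-\kappa b/2=\sqrt\kappa\,b$. ∎

### 3.3 The potential of a star

Fix a star $\sigma=(C,g)$. Write $m=|C|$, $s_v=d(v,g)$ and $c=c_\sigma$. In this subsection, sums over $v$ range over $C$. Choose $\kappa\in\{1,2\}$ and numbers $t_v$ with
$$t_v\ge d(g,\varphi(v)),\qquad t_v\ge\kappa s_v. \tag{7}$$
Take $\theta$ and $\nu$ from Lemma 6, and put
$$r=\nu\cdot s,\qquad K_\sigma=c+m\theta+2rm\,h(\theta).$$
By (6) and (7),
$$K_\sigma\le c+(1+b)\sum_v t_v. \tag{8}$$

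Let $D$ be one of the distance vectors of the algorithm, and let $\lambda\ge0$. Define
$$Q=\sum_vD_v,\qquad A_v=D_v-s_v,\qquad z=\lambda/m,\qquad \tau=\theta+z .$$
If $t_v\le\theta$, put $a_v=0$. Otherwise put $a_v=\min\{1,(t_v-\theta)/z\}$, read as $1$ when $z=0$. The potential is
$$U(D,\lambda)=K_\sigma-\sum_v a_v\,\big(2r+\nu\cdot A-A_v\big).$$

For $v,w\in C$ we have $D_v\le D_w+s_v+s_w$, that is, $A_v\le A_w+2s_w$. Averaging over $w$ with weights $\nu_w$ shows that each bracket in $U$ is nonnegative. Each $a_v$ is nonincreasing in $\lambda$. Hence
$$U(D,\lambda)\le K_\sigma,\qquad\text{and }U(D,\lambda)\text{ is nondecreasing in }\lambda. \tag{9}$$

We need a second expression for $U$. Put
$$\xi_w=1-a_w+\nu_w\sum_va_v,\qquad p=\frac1m\sum_v\xi_vA_v,\qquad W=2r\Big(m\,h(\theta)-\sum_va_v\Big).$$
Then $\xi\ge0$, $\sum_v\xi_v=m$ and $W\ge0$. Neither $\xi$ nor $W$ depends on $D$. Expanding $U$ and using $Q=c+\sum_vA_v$ gives
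$$U(D,\lambda)=Q-\lambda+m(\tau-p)+W. \tag{10}$$

The weights $\xi$ satisfy
$$\lambda\xi_w\le m(\tau-t_w)\qquad\text{whenever }\xi_w>0. \tag{11}$$
Indeed, if $t_w>\theta$ and $\xi_w>0$, then $\nu_w=0$ and $z\xi_w=z-(t_w-\theta)$. If $t_w\le\theta$, then (5) gives
$$z\xi_w\le z+\nu_w\sum_v(t_v-\theta)_+\le z+\theta-t_w .$$

Let $M$ be the gain matrix of $D$. For $v,w\in C$, the triangle inequality and (7) give $M(v,w)\ge(A_v-t_w)_+$. Hence
$$\sum_v\xi_vM(v,w)\ge m\,(p-t_w)_+\qquad(w\in C). \tag{12}$$

**Lemma 7.** If $\lambda\ge\rho(M)$, then $p\le\tau$. In particular, $U(D,\lambda)\ge Q-\lambda$.

*Proof.* Suppose $p>\tau$, and extend $\xi$ by zeros to $V$. By (11) and (12), $(\xi^{\mathsf T}M)_w>\lambda\xi_w$ on the support of $\xi$. Thus $\xi^{\mathsf T}M\ge\lambda'\xi^{\mathsf T}$ for some $\lambda'>\lambda$. Iterating gives $\xi^{\mathsf T}M^i\ge(\lambda')^i\xi^{\mathsf T}$ for all $i$, so $\rho(M)\ge\lambda'$, a contradiction. The last claim follows from (10). ∎

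Let $H_j$ be the number of the first $j$ samples that lie in $C$, counted with multiplicity. Let $Q_j=\sum_vD^j_v$, and define
$$Z_j=\begin{cases}U(D^j,\lambda_j)&\text{if }H_j=0,\\ Q_j+\lambda_j(H_j-1)&\text{if }H_j\ge1.\end{cases}$$

**Lemma 8.** Conditioned on the first $j$ samples, $\mathbb E\,Z_{j+1}\le Z_j+m\eta$.

*Proof.* Both expressions for $Z$ are nondecreasing in $\lambda$, and $\lambda_{j+1}\le\lambda_j$ in every outcome. So it suffices to bound the expected change with $\lambda=\lambda_j$ held fixed.

Write $M=M_j$, $x=x^j$ and $x(C)=\sum_vx_v$. For each $w\in V$ put
$$\Delta_w=\sum_vM(v,w),\qquad \Delta'_w=\sum_v\xi_vM(v,w).$$
Sampling $w$ decreases $Q$ by $\Delta_w$ and decreases $mp$ by $\Delta'_w$. By (2),
$$\sum_{w\in V}x_w\Delta_w\ge\lambda x(C)-m\eta,\qquad \sum_{w\in V}x_w\Delta'_w\le\lambda\sum_{w\in C}x_w\xi_w. \tag{13}$$

If $H_j\ge1$, the expected change is $\lambda x(C)-\sum_{w\in V}x_w\Delta_w\le m\eta$.

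Now suppose $H_j=0$. By (10), the change is

- $-\Delta_w+\Delta'_w$ if $w\notin C$;
- $-\Delta_w+\lambda-m(\tau-p)-W$ if $w\in C$.

By (13) and $W\ge0$, the expected change is at most
$$m\eta+\sum_{w\in C}x_w\big[\lambda\xi_w-\Delta'_w-m(\tau-p)\big].$$
By (11) and (12), each bracket is at most
$$m\big[(\tau-t_w)_+-(p-t_w)_+-(\tau-p)\big].$$
This is nonpositive, because $p\le\tau$ by Lemma 7. ∎

### 3.4 Proof of Proposition 5

By (9), $Z_0\le K_\sigma$. By Lemma 7, $Z_k\ge Q_k+\lambda_k(H_k-1)$ in every outcome. Lemma 8 therefore gives, for every star $\sigma$,
$$\mathbb E\big[Q^\sigma_k+\lambda_k(H^\sigma_k-1)\big]\le K_\sigma+k|C|\eta .$$
Multiply by $\omega_\sigma$ and sum. By (1), in every outcome,
$$\sum_\sigma\omega_\sigma Q^\sigma_k=\operatorname{cost}(F_k),\qquad \sum_\sigma\omega_\sigma(H_k^\sigma-1)=k-\sum_\sigma\omega_\sigma\ge0 .$$
Hence
$$\mathbb E\operatorname{cost}(F_k)\le\sum_\sigma\omega_\sigma K_\sigma+kn\eta .$$

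For (3), take $\kappa=1$ and $t_v=s_v+d(v,B)$, which satisfy (7). Then $b=2/3$, and (8) gives
$$K_\sigma\le\tfrac83c_\sigma+\tfrac53\sum_{v\in C}d(v,B).$$

For (4), take $\kappa=2$ and $t_v=2s_v$. Condition (7) holds because $d(v,\varphi(v))\le s_v$ when $B=\mathcal F$. Then $b=\sqrt2-1$, and (8) gives $K_\sigma\le(1+2\sqrt2)c_\sigma$.

In both cases (1) completes the proof. ∎

### 3.5 Proof of Theorem 1

Assume that the distances are rational, and take $B=\mathcal F$. Let $\delta$ be the least positive client–facility distance; if there is none, the problem is trivial. For rational $\varepsilon>0$ put $\eta=\varepsilon\delta/(nN)$. We show how to satisfy (2) in polynomial time.

Call $v$ *active* if $D^j_v>d(v,B)$. The rows of $M_j$ belonging to inactive clients are zero. If no client is active, then $M_j=0$, and we take $\lambda_j=0$ and any $x^j$.

Otherwise let $\lambda_j$ be the least multiple of $\eta$ strictly greater than $\rho(M_j)$. These values are nonincreasing in $j$. They can be found by binary search, since $\rho(M_j)\le nL$, and $\lambda>\rho(M_j)$ holds exactly when $\lambda I-M_j$ has a nonnegative inverse. Let $\chi$ be the indicator vector of the active clients, and put
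$$\tilde x=(\lambda_jI-M_j)^{-1}\chi,\qquad x^j=\tilde x/\|\tilde x\|_1 .$$
Then $M_jx^j=\lambda_jx^j-\chi/\|\tilde x\|_1$, and $x^j$ is supported on active clients.

Since $M_j$ has a positive diagonal entry, $\rho(M_j)>0$. So a Perron probability vector $x^*$ of $M_j$ vanishes on inactive clients, and $x^*\le\chi$. Consequently
$$\tilde x\ge(\lambda_jI-M_j)^{-1}x^*=\frac{x^*}{\lambda_j-\rho(M_j)}\ge \frac{x^*}{\eta}.$$
Thus $\|\tilde x\|_1\ge1/\eta$, and (2) holds. All numbers have polynomial bit length. (With fair coins, a rational distribution can be sampled exactly in expected polynomial time.)

If $\mathrm{opt}_k>0$, then $kn\eta\le\varepsilon\delta\le\varepsilon\,\mathrm{opt}_k$, and (4) gives the first ratio. If every client is a facility, then $\operatorname{cost}(\mathcal F)=0$, and (3) gives the second.

If $\mathrm{opt}_k=0$, the clients occupy at most $k$ locations, each containing a facility. While an active client exists, each step opens a facility at a new such location. So $\operatorname{cost}(F_k)=0$. ∎

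**Fractional medians.** Averaging the output of the exact algorithm gives feasible solutions $(x^k,y^k)$ of the relaxations with $y^1\le y^2\le\cdots$. By (4), their costs are at most $(1+2\sqrt2)\,\mathrm{lp}_k$. This improves the ratio $2e$ of [3] for incremental fractional medians. As in [3], a best such sequence can be found deterministically by linear programming.

## 4. Proof of Theorem 2

If $\mathrm{opt}_N=0$, apply (3) with $B=\mathcal F$ and $\eta=0$. Otherwise scale so that $\mathrm{opt}_N=1$.

Let $\alpha=625/204$ and $X=(5/3)^5$. Draw $q\in[1,X]$ from the distribution
$$\Pr[q\le x]=\frac{3\alpha}8\big(1-x^{-4/5}\big).$$
The right side equals $1$ at $x=X$. Integration gives
$$\mathbb E\big[q\,\mathbf 1_{q<x}\big]=\frac{3\alpha}2\big(x^{1/5}-1\big)\qquad(1\le x\le X),$$
and in particular $\mathbb E\,q=\alpha$.

Let $k^*$ be the least $k$ with $\mathrm{opt}_k\le q$, and let $B$ be an optimal $k^*$-median. For $k<k^*$, let $F_k$ be produced by the exact algorithm of Section 3 with permitted set $B$. For $k\ge k^*$, put $F_k=B$. This is an incremental solution.

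Fix $k$ and let $x=\mathrm{opt}_k\ge1$. If $q\ge x$, then $k\ge k^*$ and $\operatorname{cost}(F_k)\le q$. If $q<x$, then $k<k^*$, and (3) bounds the conditional expected cost by $\frac83x+\frac53q$. Hence
$$\mathbb E\operatorname{cost}(F_k)\le\mathbb E\,q+\tfrac83\,x\Pr[q<x]+\tfrac23\,\mathbb E\big[q\,\mathbf 1_{q<x}\big].$$
For $x\le X$ the right side equals
$$\alpha+\alpha(x-x^{1/5})+\alpha(x^{1/5}-1)=\alpha x .$$
For $x>X$ it equals $\alpha X+\frac83(x-X)\le\alpha x$. ∎

## 5. Proof of Theorem 3

We prove the stronger bound $\operatorname{cost}(F_k)\le8\,\mathrm{lp}_k$. The algorithm finds a badly served client and follows a sequence of stars from it. This is in the spirit of the descent through balls in [6]. Stars are priced by cost per client, as in greedy facility location [4].

For a price $\mu\ge0$ and a point $p\in V\cup\mathcal F$, define
$$G_\mu(p)=\min_{\sigma=(C,g)}\Big(2d(p,g)+\frac{\mu+6c_\sigma}{|C|}\Big).$$
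This function is $2$-Lipschitz in $p$. As a function of $\mu$ it is concave, piecewise affine and strictly increasing. For given $g$ and $|C|$, the best $C$ consists of the clients nearest to $g$. So $G_\mu(p)$ is the minimum of $nN$ explicit affine functions of $\mu$.

Define the truncated cost
$$\Theta_\mu(F)=\sum_{v\in V}\min\{G_\mu(v),d(v,F)\},$$
with $d(v,\emptyset)=\infty$. Every star $\sigma=(C,g)$ satisfies $\sum_{v\in C}G_\mu(v)\le\mu+8c_\sigma$. Hence (1) gives
$$\Theta_\mu(\emptyset)\le\mu k+8\,\mathrm{lp}_k. \tag{14}$$

The next lemma finds one facility that pays for itself at all lower prices simultaneously.

**Lemma 9.** Suppose that $\lambda>0$ and $d(p,F)\ge G_\lambda(p)$. In polynomial time one can find a facility $f$ such that
$$\Theta_\mu(F\cup\{f\})\le\Theta_\mu(F)-\mu\qquad\text{for all }\mu\in[0,\lambda].$$

*Proof.* Choose $\lambda=\mu_0>\mu_1>\dots>\mu_\ell=0$ so that, for every point $p'$, the function $\mu\mapsto G_\mu(p')$ is affine on each interval $J_i=[\mu_i,\mu_{i-1}]$. Polynomially many intervals suffice.

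Put $g_0=p$. For $i=1,\dots,\ell$, let $(C_i,g_i)$ be a star attaining $G_\mu(g_{i-1})$ at the midpoint of $J_i$. It then attains this minimum throughout $J_i$. Write $m_i=|C_i|$, and let $r_i$ be the average distance from $C_i$ to $g_i$. We output $f=g_\ell$.

For $\mu\in J_i$ we have
$$G_\mu(g_i)=\frac\mu{m_i}+6r_i=G_\mu(g_{i-1})-2d(g_{i-1},g_i). \tag{15}$$
The second equality is the choice of the star. In the first, "$\le$" follows from the definition of $G$, and "$\ge$" follows from the Lipschitz property.

*The facility $f$ is near every $g_i$.* Let $1\le i<\ell$. By (15), the affine piece of $\mu\mapsto G_\mu(g_i)$ on $J_i$ has intercept $6r_i$. Its piece on $J_{i+1}$ has intercept $6r_{i+1}+2d(g_i,g_{i+1})$. The function is concave and $J_{i+1}$ lies to the left of $J_i$, so the second intercept is at most the first. Thus $d(g_i,g_{i+1})\le3(r_i-r_{i+1})$. Summing gives
$$d(g_i,f)\le3r_i\qquad(1\le i\le\ell). \tag{16}$$

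*Every $g_i$ is far from $F$.* We claim that $d(g_i,F)\ge G_\mu(g_i)$ for $\mu\in J_i$. We have $d(g_{i-1},F)\ge G_{\mu_{i-1}}(g_{i-1})$, by hypothesis for $i=1$ and by induction for $i>1$. Monotonicity in $\mu$ and (15) then give
$$d(g_i,F)\ge G_\mu(g_{i-1})-d(g_{i-1},g_i)\ge G_\mu(g_i).$$

*The gain.* Fix $\mu\in J_i$ and $v\in C_i$. The claim and the Lipschitz property give
$$\min\{G_\mu(v),d(v,F)\}\ge\frac\mu{m_i}+6r_i-2d(v,g_i).$$
By (16), $d(v,f)\le d(v,g_i)+3r_i$. So adding $f$ decreases the term of $v$ in $\Theta_\mu$ by at least
$$\frac{\mu}{m_i}+3r_i-3d(v,g_i).$$
These amounts sum to $\mu$ over $C_i$, and no other term increases. ∎

**The algorithm.** Start with $F_0=\emptyset$ and $\lambda_0=n(1+\max d)$. Apply Lemma 9 to any client $p$, with $F=F_0$ and $\lambda=\lambda_0$, and set $F_1=\{f\}$.

For $j\ge1$, let $\lambda_j$ be the least $\mu\ge0$ such that $d(v,F_j)\le G_\mu(v)$ for all clients $v$.

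- If $\lambda_j=0$, put $F_{j+1}=F_j$.
- Otherwise some client $p$ has $d(p,F_j)=G_{\lambda_j}(p)$. Apply Lemma 9 and put $F_{j+1}=F_j\cup\{f\}$.

This takes polynomial time. We have $\lambda_1\le\lambda_0$ because $G_\mu\ge\mu/n$, and $\lambda_{j+1}\le\lambda_j$ for $j\ge1$ because the sets grow.

Fix $k\ge1$ and put $\mu=\lambda_k$. Each of the first $k$ steps decreases $\Theta_\mu$ by at least $\mu$. This follows from Lemma 9 if $\mu>0$, and is trivial if $\mu=0$. By the definition of $\lambda_k$ and (14),
$$\operatorname{cost}(F_k)=\Theta_\mu(F_k)\le\Theta_\mu(\emptyset)-k\mu\le8\,\mathrm{lp}_k .\qquad∎$$

## 6. Proof of Theorem 4

For nonempty facility sets $S$ and $Y$, let $\Gamma(S,Y)$ consist of one nearest element of $Y$ for each $g\in S$. This is the projection used in [3, 5]. It has at most $|S|$ elements. If $g\in S$ is nearest to the client $v$, then
$$d(v,\Gamma(S,Y))\le d(v,g)+d(g,Y)\le2d(v,S)+d(v,Y). \tag{17}$$

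At each scale we either project onto the previous set, or project onto the set before it and exchange facilities. Such a choice appears in the two-level theorem of [3] and in [2]. Here we make it at every scale, using a threshold.

If $\mathrm{opt}_N>0$, scale so that $\mathrm{opt}_N=1$. Otherwise scale so that every positive $\mathrm{opt}_k$ exceeds $1$. Let $q=5/3$. For $t\ge0$, let $k_t$ be the least $k$ with $\mathrm{opt}_k\le q^t$, and let $S_t$ be an optimal $k_t$-median. Then $k_0\ge k_1\ge\cdots$, eventually $k_t=1$, and $\operatorname{cost}(S_0)=\mathrm{opt}_N$.

We construct final sets $P_0\supseteq P_1\supseteq\cdots$ and provisional sets $Y_t\subseteq P_{t-1}$ such that
$$|P_t|,\ |Y_t|\le k_t,\qquad \operatorname{cost}(P_t)\le\tfrac{50}{11}q^t,\qquad \operatorname{cost}(Y_t)\le\tfrac{40}{11}q^t. \tag{18}$$
Start with $P_0=S_0$ and $Y_1=\Gamma(S_1,S_0)$. By (17), $\operatorname{cost}(Y_1)\le2q+1\le\frac{40}{11}q$.

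Suppose that $P_{t-1}$ and $Y=Y_t$ are given, and write $S=S_{t+1}$. If $|Y|\le k_{t+1}$, put $P_t=Y_{t+1}=Y$.

Otherwise choose $T$ with $\Gamma(S,Y)\subseteq T\subseteq Y$ and $|T|=k_{t+1}$. Assign every client to a nearest facility of $Y$. Let $V_T$ be the set of clients assigned to $T$, and put
$$w=2\sum_{v\in V_T}d(v,S).$$

*Case 1: $w\ge\frac{10}{11}q^t$.* Put $P_t=Y$ and $Y_{t+1}=T$. In $T$, the clients of $V_T$ keep their facilities, and (17) applies to the others. So
$$\operatorname{cost}(T)\le\operatorname{cost}(Y)+2\operatorname{cost}(S)-w\le\tfrac{30}{11}q^t+2q^{t+1}=\tfrac{40}{11}q^{t+1}.$$

*Case 2: $w<\frac{10}{11}q^t$.* Put $Y_{t+1}=\Gamma(S,P_{t-1})$ and $P_t=(Y\setminus T)\cup Y_{t+1}$. Then $Y_{t+1}\subseteq P_t\subseteq P_{t-1}$ and $|P_t|\le|Y|$. By (17),
$$\operatorname{cost}(Y_{t+1})\le2q^{t+1}+\tfrac{50}{11}q^{t-1}=\tfrac{40}{11}q^{t+1}.$$
In $P_t$, the clients outside $V_T$ keep their facilities. Since $Y\subseteq P_{t-1}$, inequality (17) gives $d(v,Y_{t+1})\le2d(v,S)+d(v,Y)$ for $v\in V_T$. Hence
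$$\operatorname{cost}(P_t)\le\operatorname{cost}(Y)+w\le\tfrac{50}{11}q^t .$$

This establishes (18). Now let $F_k=P_t$, where $t\geq 0$ is least with $k_t\le k$. These sets form an incremental solution. If $t=0$, then $F_k$ is optimal. Otherwise $k<k_{t-1}$, so $\mathrm{opt}_k>q^{t-1}$ and
$$\operatorname{cost}(F_k)\le\tfrac{50}{11}\,q\cdot\mathrm{opt}_k=\tfrac{250}{33}\,\mathrm{opt}_k .\qquad∎$$

## 7. Remaining gaps

We do not claim that these constants are optimal. The standard star example (cf. [3, 6]) gives a lower bound of $2$ that also holds for random solutions. Take $\ell$ leaves at distance $1$ from a center, with a client at each leaf and a facility at every point. Since $\mathrm{opt}_\ell=0$, a finite ratio forces $F_\ell$ to be the set of leaves almost surely. Then $\operatorname{cost}(F_1)=2(\ell-1)$, while $\mathrm{opt}_1\le\ell$.

The optimal randomized ratio therefore lies in $[2,\,3.064]$, and in $[2,\,8/3]$ when every client is a facility. The optimal deterministic ratio lies in $[2.01,\,7.576]$.

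## References

1. D. Arthur and S. Vassilvitskii. k-means++: the advantages of careful seeding. *Proc. SODA*, 2007.
2. M. Chrobak and M. Hurand. Better bounds for incremental medians. *Theoretical Computer Science* 412, 2011.
3. M. Chrobak, C. Kenyon, J. Noga and N. E. Young. Incremental medians via online bidding. *Algorithmica* 50(4):455–478, 2008. arXiv:cs/0504103.
4. K. Jain, M. Mahdian, E. Markakis, A. Saberi and V. V. Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. *Journal of the ACM* 50, 2003.
5. G. Lin, C. Nagarajan, R. Rajaraman and D. P. Williamson. A general approach for incremental approximation and hierarchical clustering. *SIAM Journal on Computing* 39, 2010.
6. R. R. Mettu and C. G. Plaxton. The online median problem. *SIAM Journal on Computing* 32(3):816–832, 2003.
7. OpenAI. The approximation threshold for metric k-median. Preprint, 24 September 2026, github.com/openai/math.
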